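\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf Infinitely many solutions of critical $p$-Laplacian problems above the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the Br\'ezis-Nirenberg problem for the $p$-Laplacian has infinitely many solutions on any smooth bounded domain when $p^2<N<p^2+p$, for every $\lambda>\lambda_1$ that is not an eigenvalue. The proof combines a minimax construction over symmetric products with an energy expansion that is uniform in the number of bubbles.
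\end{abstract}

\section{Introduction and statement of results}

Let $\Omega\subset\R^N$ be a smooth bounded domain, let $1<p<N$, and put $p^*=Np/(N-p)$. We study the number of solutions of
\begin{equation}\label{P}
-\Delta_p u=\lambda|u|^{p-2}u+|u|^{p^*-2}u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega
\end{equation}
for a fixed $\lambda>0$. This problem goes back to Br\'ezis and Nirenberg \cite{BN}. Its solutions are the critical points in $W=W^{1,p}_0(\Omega)$ of
\[
E(u)=\int_\Omega\Big(\frac1p|\nabla u|^p-\frac\lambda p|u|^p-\frac1{p^*}|u|^{p^*}\Big)dx.
\]
Let $S$ be the best constant in $S|u|_{p^*}^p\le|\nabla u|_p^p$, and let $c^*=S^{N/p}/N$. By an eigenvalue we mean any Dirichlet eigenvalue of $-\Delta_p$, and $\lambda_1<\lambda_2\le\cdots$ are those defined by the cohomological index \cite{PAO}.

Earlier results for $p=2$ on general domains include the following.
\begin{enumerate}
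\item[(i)] For $N\ge7$ there are infinitely many solutions for each $\lambda>0$ (Devillanova and Solimini \cite{DS}).
\item[(ii)] For $4\le N\le6$ there are lower bounds of about $N/2$ pairs (Clapp and Weth \cite{CW}, Chen, Shioji and Zou \cite{CSZ}).
\item[(iii)] For $N=4,5$ there are bubbling solutions when $\lambda$ is close to an eigenvalue (Iacopetti and Vaira \cite{IV}, Li, Vaira, Wei and Wu \cite{LVWW}).
\end{enumerate}
For general $p$ the picture is as follows.
\begin{enumerate}
\item[(i)] For $N>p^2+p$ there are infinitely many solutions for each $\lambda>0$ (Cao, Peng and Yan \cite{CPY}).
\item[(ii)] For $p^2\le N\le p^2+p$ and $\lambda<\lambda_1$, the same conclusion is attributed in \cite{MP} to He, He and Zhang \cite{HHZ}.
\item[(iii)] For $N\ge p^2$ and $\lambda\notin\set{\lambda_k}$ there are $N/2$ pairs of solutions with energy below $2c^*$, and there are similar bounds at $\lambda=\lambda_k$ (Mercuri and Perera \cite{MP}).
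\end{enumerate}
The range that motivated \cite{MP} is $p^2\le N\le p^2+p$, $\lambda\ge\lambda_1$. In the interior of this range, and off the spectrum, we replace $N/2$ by infinity. We write $u^\pm=\max\set{\pm u,0}$.

\begin{theorem}\label{main}
Let $p^2<N<p^2+p$, and let $\lambda>\lambda_1$ not be an eigenvalue. Then problem \eqref{P} has infinitely many pairs of solutions. More precisely, there are a constant $C>1$, integers $n_j\to\infty$, and sign-changing solutions $u_j$ such that
\[
C^{-1}\,n_j^{1-p/(N-p^2)}\le n_jc^*-E(u_j)\le C\,n_j^{1-p/(N-p^2)}
\]
and $|u_j|_p+|u_j^-|_\infty\to0$.
\end{theorem}

No symmetry of $\Omega$ and no genericity of $\lambda$ is assumed. Together with \cite{CPY} this gives the following.

\begin{corollary}
Let $N>p^2$ and $N\ne p^2+p$. Then \eqref{P} has infinitely many solutions for every $\lambda>\lambda_1$ outside the spectrum, and in particular for every $\lambda\in(\lambda_1,\lambda_2)$.
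\end{corollary}

One would like to have infinitely many solutions for all $N\ge p^2$ and all $\lambda>0$. We do not prove this. Our argument does not cover $N=p^2$, $N=p^2+p$, $\lambda\le\lambda_1$, or the eigenvalues. It also does not increase the known number of solutions below the level $2c^*$.

From now on we assume the hypotheses of Theorem \ref{main} and put
\[
\alpha=\frac{N-p}p,\qquad \nu=\frac{N-p}{p-1},\qquad \kappa=N-p^2.
\]
Then $0<\kappa<p<\nu$, $p-1<\alpha<p$, and $p^*>p+1$. Let $d(x)=\dist(x,\partial\Omega)$, and let $\varphi_1>0$ be the first eigenfunction with $\max\varphi_1=1$. It is comparable to $d$.

Our solutions consist of many positive bubbles on a small background. To rule out all other bubbles we truncate the negative part. For $0<a\le1$ and $s\ge0$ let
\[
h(s)=\min\set{1,(2-s)^+},\qquad g_a(x,s)=h\Big(\frac{s}{a\varphi_1(x)}\Big)\big(\lambda s^{p-1}+s^{p^*-1}\big),
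\]
let $G_a(x,s)=\int_0^sg_a(x,t)\,dt$, and set
\[
E_a(u)=E(u^+)+\int_\Omega\Big(\frac1p|\nabla u^-|^p-G_a(x,u^-)\Big)dx.
\]
A critical point of $E_a$ with $u^-\le a\varphi_1$ solves \eqref{P}. Theorem \ref{main} follows from the next two results.

\begin{theorem}\label{minimax}
There are $\eta>\sigma>0$ with the following property. Let $M\ge1$, let $\eps>0$ be sufficiently small depending on $M$, and put $b=\eps^{p-\alpha}$ and $a=Mb$. Then $E_a$ has a Palais-Smale sequence at a level in
\begin{equation}\label{window}
[\,jc^*-\eta b^p,\ jc^*-\sigma b^p\,]
\end{equation}
for some integer $0\le j\le|\Omega|\eps^{-\kappa}$.
\end{theorem}

\begin{theorem}\label{expansion}
There are $\beta_0,C>0$ with the following property. To each critical point $u$ of $E_a$ one can assign an integer $n\ge0$ and numbers $\mu_1,\dots,\mu_n>0$ so that, uniformly in $u$ as $a\to0$,
\begin{gather}
\frac1N\int_\Omega(u^+)^{p^*}=nc^*-\beta_0\sum_i\mu_i^p+o(a^p),\label{X1}\\
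|u|_p^p+\sum_i\mu_i^p\le Ca^p,\qquad \int_\Omega(u^+)^{p^*-1}\le C\sum_i\mu_i^\alpha+o(a^{p-1}),\label{X2}\\
\sum_{\{i\,:\,\mu_i^{p-\alpha}>Ca\}}\mu_i^p=o(a^p).\label{X3}
\end{gather}
\end{theorem}

Several ideas come from earlier work. The topology of unordered families of bubbles was introduced into such problems by Bahri and Coron \cite{BC}. The number of bubbles serves as the large parameter in Wei and Yan \cite{WY}, and maximization over their positions appears in Cerami, Passaseo and Solimini \cite{CPS}. Wang and Zhang \cite{WZ} recently treated the semilinear Neumann problem by intersecting a family of bubbles with a dual set and distinguishing solutions by their energies modulo the energy of a bubble. We use both devices. The analysis of a single peak follows the pattern of isolated simple blow-up \cite{LZ}, which Qin and Zhang \cite{QZ} adapted to the $p$-Laplacian through the Pohozaev identity.

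Let $U(x)=c_{N,p}(1+|x|^{p/(p-1)})^{-\alpha}$ solve $-\Delta_pU=U^{p^*-1}$. We call the functions $U_{\mu,y}=\mu^{-\alpha}U((\cdot-y)/\mu)$ bubbles, and put $m_0=\int U^{p^*}=Nc^*$. Note that $U$ decays like $|x|^{-\nu}$ and lies in $L^p(\R^N)$. We write $\norm v=|\nabla v|_p$ and $\D(v)=\norm v^p-S|v|_{p^*}^p$. Besides standard regularity theory, we use the following results.
\begin{enumerate}
\item[(R1)] Every positive local weak solution of $-\Delta_pV=V^{p^*-1}$ in $\R^N$ is a bubble. This is proved in the recent preprint of Zhang \cite{Zh}; for $N=2$ see \cite{CMR}.
\item[(R2)] In the completion of $C^1_c(\R^N)$ for the norm $(\int|\nabla U|^{p-2}|\nabla\zeta|^2)^{1/2}$, the solutions of the equation linearized at $U$ are spanned by the derivatives of $U_{\mu,y}$ in $\mu$ and $y$ at $(1,0)$ \cite{PV,FZ}.
\item[(R3)] If $|v|_{p^*}$ and $\norm v$ lie between two positive constants, then $|v-\tilde U|_{p^*}^{\max\{2,p\}}\le C\D(v)$ for some multiple $\tilde U$ of a bubble \cite{FZ}.
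\item[(R4)] If $V$ is $p$-harmonic in a punctured ball and $|x|^\nu V$ is bounded, then for some $c\in\R$ the function $V-c|x|^{-\nu}$ is bounded near $0$ and its gradient is $o(|x|^{-\nu-1})$ \cite{KV}.
\item[(R5)] Let $w_n\rightharpoonup0$ be a Palais-Smale sequence in $W$ for $\frac1p\norm w^p-\frac1{p^*}|w|_{p^*}^{p^*}$ with $|w_n^-|_{p^*}\to0$. Then its level is a finite sum of energies of positive entire solutions \cite{MW}. By (R1) it is a nonnegative integer multiple of $c^*$.
\end{enumerate}

We prove Theorem \ref{minimax} in Section \ref{S2}, Theorem \ref{expansion} in Section \ref{S3}, and Theorem \ref{main} in Section \ref{S4}.

\section{A minimax construction}\label{S2}

In this section $b=\eps^{p-\alpha}$, $a=Mb$, and $\ell=\eps^{\kappa/N}$, so that
\begin{equation}\label{units}
b^p=\eps^{p-\kappa},\qquad \eps^p=b\,\eps^\alpha=b^p\ell^N.
\end{equation}
Homology and cohomology have $\Z_2$ coefficients. Let $\K=\set{u\in W:u\ge-2a\varphi_1}$. The retraction $u\mapsto\max\set{u,-2a\varphi_1}$ of $W$ onto $\K$ does not increase $E_a$. Indeed, $G_a(x,s)$ is constant for $s\ge2a\varphi_1(x)$, and $\varphi_1$ is $p$-superharmonic.

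\subsection{Backgrounds}

Put $q_t(w)=\norm w^p-t|w|_p^p$ and $\C_t=\set{w\in W:q_t(w)<0}$. The spectrum is closed, so we can fix $\lambda<\lambda'<\lambda''<\bar\lambda$ with no eigenvalue in $[\lambda,\bar\lambda]$. Let $\C=\C_{\bar\lambda}$.

\begin{lemma}\label{top}
There are a compact polyhedron $A\subset\C_\lambda$, contained in a finite-dimensional subspace of $C_c^\infty(\Omega)$, and classes $\xi\in H_l(A)$ and $\theta\in H^l(\C)$, such that $\langle\theta,\xi\rangle=1$ and $\theta$ vanishes on the point $\varphi_1$.
\end{lemma}

\begin{proof}
The open symmetric set $\C_\lambda$ is nonempty and has finite cohomological index \cite[Theorem 4.6]{PAO}. If it were acyclic, the Gysin sequence of its antipodal covering would make the index infinite. So it carries a nonzero reduced homology class, which by approximation is carried by some $A$ as stated. The Rayleigh quotient satisfies the Palais-Smale condition on the unit sphere and has no critical value in $[\lambda,\bar\lambda]$. Hence this class remains nonzero in $\C$.
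\end{proof}

We need a smoothing operator $\Pi$. Extend $w$ by zero, compose it with the time-$\delta$ flow of a vector field pointing out of $\Omega$, and mollify at a much smaller scale. This gives a bounded, linear, order-preserving map $\Pi:L^1(\Omega)\to W$ with $\norm{\Pi w}\le(1+C\delta)\norm w$ and $|\Pi w-w|_p\le C\delta\norm w$. Fix $\delta$ so small that the segment from $w$ to $\Pi w$ lies in $\C$ for all $w\in\C_{\lambda''}$. Let
\[
\mathcal P=\set{u\in W:\Pi(u^+-tu^-)\in\C\text{ for all }t\in[0,1]}.
\]
This set is open, and
\begin{equation}\label{null}
\Pi:\mathcal P\to\C\text{ is homotopic to the constant }\varphi_1.
\end{equation}
To see this, first deform $\Pi u$ to $v=\Pi u^+\ge0$, and then use $\max\set{(1-t)v,t\varphi_1}$. This path stays in $\C$ because $q_{\bar\lambda}(\max\set{v_1,v_2})+q_{\bar\lambda}(\min\set{v_1,v_2})=q_{\bar\lambda}(v_1)+q_{\bar\lambda}(v_2)$, and $q_{\bar\lambda}(w)\ge q_{\bar\lambda}(t\varphi_1)$ whenever $0\le w\le t\varphi_1$.

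\subsection{Attaching a bubble}

Fix $t_0>1$ with $t_0^{p^*-p}<p^*/p$. Consider $z=(y,\mu,t)$ with $t\in[1/2,t_0]$. Put $R=R_0\mu^{\kappa/(N-p)}$, assume $B_{2R}(y)\subset\Omega$, and let
\[
\psi_z=\big(U_{\mu,y}-U_{\mu,y}|_{\partial B_R(y)}\big)^+,\qquad
\chi_z(x)=1-\min\set{1,(2-|x-y|/R)^+}^p.
\]
For $u\in\K$ define
\[
u\oplus z=\max\set{u^+,t\psi_z}-\chi_zu^-.
\]
The two terms are the positive and negative parts of $u\oplus z$. So $\oplus$ is continuous, preserves $\K$, and satisfies $u\oplus z\oplus z'=u\oplus z'\oplus z$.

\begin{lemma}\label{attach}
If $R_0$ is fixed large enough, then for all small $\mu$ and all $u\in\K$,
\[
E_a(u\oplus z)\le E_a(u)+E(t\psi_z)+C\mu^\kappa\sup_{B_{2R}(y)}(u^-)^p,\qquad E(t\psi_z)\le c^*-c\mu^p.
\]
Moreover $E(t\psi_z)\to m_0(t^p/p-t^{p^*}/p^*)$ uniformly as $\mu\to0$.
\end{lemma}

\begin{proof}
We have $\norm{\psi_z}^p\le m_0$ and $|\psi_z|_p^p\ge c\mu^p$. Also
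\[
0\le m_0-|\psi_z|_{p^*}^{p^*}\le C(\mu/R)^\nu=CR_0^{-\nu}\mu^p.
\]
This gives the statements about $E(t\psi_z)$. Next,
\[
E(\max\set{u^+,t\psi_z})=E(u^+)+E(t\psi_z)-E(\min\set{u^+,t\psi_z}).
\]
The minimum is supported in $\overline B_R(y)$ and has $L^{p^*}$ norm at most $t_0m_0^{1/p^*}$. Its energy is therefore nonnegative, by the Sobolev inequality and the choice of $t_0$. Finally, convexity gives
\[
|\nabla(\chi_zu^-)|^p\le\chi_z|\nabla u^-|^p+(1-\chi_z)^{1-p}|\nabla\chi_z|^p(u^-)^p\le|\nabla u^-|^p+CR^{-p}(u^-)^p
\]
on $B_{2R}(y)$. Since $0\le G_a(x,s)\le Cs^p$ and $R^{N-p}=C\mu^\kappa$, the lemma follows.
\end{proof}

Maximizing over $\mu$ and using \eqref{units}, we find that
\begin{equation}\label{ridge}
E_a(u\oplus z)\le E_a(u)+c^*+Cs^{p^2/(p-\kappa)}\eps^p\qquad\text{if }u^-\le sb\text{ on }B_{2R}(y).
\end{equation}
Since $p^2/(p-\kappa)>p$ and $\max_Aq_\lambda<0$, we can fix $s_0,\sigma>0$, independent of $M$ and $\eps$, such that $s_0|v|\le\varphi_1$ for $v\in A$ and
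\begin{equation}\label{start}
E_a(s_0bv\oplus z_1\oplus\dots\oplus z_j)\le jc^*-2\sigma b^p\qquad(v\in A,\ 0\le j\le|\Omega|\eps^{-\kappa}).
\end{equation}

\subsection{The dual set}

We begin with an estimate for functions close to a bubble.

\begin{lemma}\label{rem}
There are $\rho_*,C>0$ with the following property. Let $0\le v\in W^{1,p}(\R^N)$ satisfy $|v-U_{\mu,y}|_{p^*}\le\rho_*$ and $|\set{v>0}|\le V$. Then
\[
\int v^p\le C\mu^p+CV^{p/N}\D(v),\qquad \int v^{p^*-1}\le C\mu^\alpha+CV^{1/p^*}\D(v).
\]
\end{lemma}

\begin{proof}
We may assume $\mu=1$. Write $\D=\D(v)>0$ and $I(t)=\int_{\{v<t\}}|\nabla v|^p$. Since $N>p^2$, we can fix $\beta<1$ with $p>p^*(1-\beta/p)$. Choose $t_1$ with $|\min\set{U,t_1}|_{p^*}=\rho_*$. For $t\le t_1$ the Sobolev inequality gives $\int\min\set{v,t}^{p^*}\le C\rho_*^{p^*-p}I(t)$. Applied to $(v-t)^+$, it gives
\[
I(t)\le\D+C\int v^{p^*-1}\min\set{v,t}\le\D+C\frac t{t_1}+C\rho_*^{p^*-p}\sum_{j\ge0,\ 2^jt\le t_1}2^{-j}I(2^jt).
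\]
Divide by $\D+t^\beta$ and take the supremum over $t\le t_1$. For small $\rho_*$ the sum is absorbed, so $I(t)\le C(\D+t^\beta)$.

Let $s\in\set{p,p^*-1}$. If $\D\ge t_1^\beta$, H\"older's inequality gives $\int v^s\le CV^{1-s/p^*}\D$. Otherwise put $t_2=\D^{1/\beta}$. Then $\int\min\set{v,t_2}^s\le CV^{1-s/p^*}\D^{s/p}$, and $|\set{v>t}|\le Ct^{-p^*(1-\beta/p)}$ for $t_2\le t\le t_1$. Hence $\int_{t_2}^\infty t^{s-1}|\set{v>t}|\,dt\le C$.
\end{proof}

Fix $\Omega_1=\set{d>d_1}$ with $d_1$ so small that
\begin{equation}\label{collar}
\lambda'\int_{\Omega\setminus\Omega_1}|w|^p\le\norm w^p\qquad(w\in W).
\end{equation}
Let $Q_1,\dots,Q_k$ be the cubes of a grid of side $\ell$ that lie in $\Omega_1$, and let $y_i$ be their centers. Then $k\le|\Omega|\eps^{-\kappa}$. For $u\in\K$ we prescribe a scale $\mu_i=\mu_i(u)$ in each cube by
\[
\mu_i^\alpha=\eps^\alpha\,\Gamma\Big(\frac1{b\ell^N}\int_{Q_i}u^-\Big),\qquad \Gamma(s)=\Gamma_0+\Lambda\big((s-w_0)^+\big)^{p-1}.
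\]
The constants $\Gamma_0\in(0,1]$, $\Lambda>0$ and $w_0\ge1$ are chosen below. Note that $\Gamma_0^{1/\alpha}\le\mu_i/\eps\le C(M)$. Put $T_i=\frac12U(0)\mu_i^{-\alpha}$ and $m_1=\int((U-U(0)/2)^+)^{p^*}$. Define $F:\K\to\R^{k(N+2)}$ by
\[
F_i(u)=\Big(\int_{Q_i}(u^+)^{p^*}-m_0,\ \int_{Q_i}(x-y_i)(u^+)^{p^*},\ \int_{Q_i}((u-T_i)^+)^{p^*}-m_1\Big),
\]
and let
\[
\Theta(u)=\min\Big\{\Big|u^+-\sum_i1_{Q_i}U_{\mu_i',x_i}\Big|_{p^*}:\ |x_i-y_i|\le\frac\ell{16},\ \frac{\mu_i}2\le\mu_i'\le2\mu_i\Big\}.
\]
Both maps are continuous. Finally, set
\begin{gather*}
X=\set{u\in\K:E_a(u)\le kc^*-\sigma b^p},\\
Z=\set{u\in X:F(u)=0,\ \Theta(u)\le\rho,\ |u^+|_p\le Lb}.
\end{gather*}

\begin{lemma}\label{dual}
One can choose $\rho,\Lambda,w_0$ and $\eta\ge2\sigma$ independently of $M$, then any large $L$ depending on $M$, and then $\Gamma_0$, so that the following hold uniformly for $u\in Z$ as $\eps\to0$.
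\begin{enumerate}
\item[(i)] $E_a(u)=kc^*+o(1)$, and $|u^+-\sum1_{Q_i}U_{\mu_i',x_i}|_{p^*}=o(1)$ for some $x_i=y_i+o(\ell)$ and $\mu_i'=(1+o(1))\mu_i$.
\item[(ii)] $\Pi u\in\C$.
\item[(iii)] If $|u^+|_p=Lb$ or $E_a(u)\le kc^*-\eta b^p/2$, then $u\in\mathcal P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue along an arbitrary sequence $\eps\to0$, $u\in Z$. In Steps 1 and 2 the constants $c,C$ do not depend on $M$, $L$, $\Gamma$ or the small number $\rho$. The terms $o(\cdot)$ may depend on all of these.

\emph{Step 1: separating the bubbles from the background.} Put $J=\log^2\eps$ and $\omega=J^{-2N}$. Choose $\tau_i\ge-2a$ with
\[
|Q_i\cap\set{u>\tau_i}|\le\omega\ell^N\le|Q_i\cap\set{u\ge\tau_i}|.
\]
On $Q_i$ define
\[
f_i=(u-\tau_i)^+,\qquad \vartheta_i=\min\set{1,e^{J(|x-y_i|/\ell-1/4)}},\qquad v_i=(1-\vartheta_i)f_i.
\]
Put $e_i=\int_{Q_i}\vartheta_i|\nabla f_i|^p$ and $\tilde u=u-\sum v_i$. Then $v_i$ is supported in $\overline B_{\ell/4}(y_i)$, $\tilde u=\min\set{u,\tau_i}+\vartheta_if_i$ on $Q_i$, and $-2a\le\tilde u\le u$.

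The function $\vartheta_i^{1/p}f_i$ vanishes outside a set of measure $\omega\ell^N$. Also $|\nabla\vartheta_i|\le J\vartheta_i/\ell$ and $J\omega^{1/N}\to0$. So the Sobolev-Poincar\'e inequality on $Q_i$ gives
\begin{equation}\label{SP}
(J/\ell)^p\int_{Q_i}\vartheta_if_i^p=o(e_i),\qquad |\vartheta_i^{1/p}f_i|_{p^*}^p\le Ce_i.
\end{equation}
By convexity, $|\nabla v_i|^p\le(1-\vartheta_i)|\nabla f_i|^p+(J/\ell)^p\vartheta_if_i^p$. Moreover $\int_{Q_i}|\nabla(\vartheta_if_i)|^p\le(1+o(1))e_i$. Let $\mathcal T$ be $\sum e_i$ plus the integral of $|\nabla u|^p$ over the complement of $\bigcup(Q_i\cap\set{u>\tau_i})$. Then
\begin{equation}\label{split}
\norm u^p\ge\sum\norm{v_i}^p+(1-o(1))\mathcal T,\qquad \norm{\tilde u}^p\le(1+o(1))\mathcal T.
\end{equation}

Let $U_i$ be bubbles that realize $\Theta(u)$. We have $\tau_i^+\le(m_0/\omega\ell^N)^{1/p^*}$ and $(\eps/\ell)^N=\eps^{p^2}$. Hence
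\[
\int_{\R^N\setminus B_{\ell/8}(y_i)}U_i^{p^*}+\int\min\set{U_i,\tau_i^+}^{p^*}=O(\omega^{-1/p}\eps^p),
\]
and the sum of these terms over $i$ is $o(1)$. Also $\vartheta_i\le e^{-J/8}$ on $B_{\ell/8}(y_i)$, and $|u^+-v_i|\le\tilde u^++2a$ on $Q_i$. It follows that
\[
|\tilde u^+|_{p^*}\le C\rho,\qquad |v_i-U_i|_{p^*}\le C\rho,\qquad |f_i|_{L^{p^*}(Q_i\setminus B_{\ell/8}(y_i))}\le C\rho.
\]
So Lemma \ref{rem} applies to $v_i$ with $V=\omega\ell^N$. By \eqref{SP} and the Sobolev inequality,
\begin{equation}\label{small}
\int_\Omega(\tilde u^+)^{p^*}+\sum_i\int_{Q_i}\vartheta_if_i^{p^*}\le C\rho^{p^*-p}\mathcal T+o(b^p).
\end{equation}

\emph{Step 2: a lower bound for the energy.} Write $\D_i=\D(v_i)$ and $\mathcal N_i=\int_{Q_i}((\tilde u^+)^{p^*}+\vartheta_if_i^{p^*})$. The equation $F_i(u)=0$ gives $m_0-m_1\le p^*T_i\int_{Q_i}(u^+)^{p^*-1}$. So if $\tau_i<0$, then
\[
\int v_i^{p^*}\ge\int_{Q_i}f_i^{p^*}-p^*\mathcal N_i\ge m_0+c\,\tau_i^-\mu_i^\alpha-C\mathcal N_i.
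\]
If $\tau_i\ge0$, then $u^+=v_i+\tilde u^+$ on $Q_i$ and $\tau_iV^{1/p^*}\le|\tilde u^+|_{p^*}\le C\rho$. By Lemma \ref{rem},
\[
\int v_i^{p^*}\ge m_0-C\tau_i\int v_i^{p^*-1}-C\mathcal N_i\ge m_0-C\tau_i\mu_i^\alpha-C\rho\D_i-C\mathcal N_i.
\]
Now $\norm{v_i}^p=\D_i+S|v_i|_{p^*}^p$ and $Sm_0^{p/p^*}=m_0$. So in both cases
\[
\norm{v_i}^p\ge m_0+(1-C\rho)\D_i+(c\tau_i^--C\tau_i^+)\mu_i^\alpha-C\mathcal N_i.
\]
Fix $\delta_0\in(\lambda/\lambda',1)$. By Lemma \ref{rem},
\begin{equation}\label{Lp}
\lambda|u|_p^p\le\delta_0\lambda'|\tilde u|_p^p+C\sum|v_i|_p^p,\qquad |v_i|_p^p\le C\mu_i^p+o(\D_i).
\end{equation}
Combine these estimates with \eqref{split}, \eqref{small} and $G_a(x,s)\le\lambda s^p/p+Ca^{p^*}$. For a fixed small $\rho$ we obtain
\begin{equation}\label{lower}
p(E_a(u)-kc^*)\ge\delta_0q_{\lambda'}(\tilde u)+\frac12\sum\D_i+\sum\big((c_2\tau_i^--C_2\tau_i^+)\mu_i^\alpha-C_2\mu_i^p\big)-o(b^p).
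\end{equation}

\emph{Step 3: proof of (i).} On $Q_i$ we have $\tilde u\ge\tau_i$ on a set of measure at least $\omega\ell^N$, and $\tilde u\le\tau_i$ on at least half of the cube. Since $\ell^p/\omega\to0$, the Poincar\'e inequality gives
\begin{equation}\label{step}
\sum_i\int_{Q_i}|\tilde u-\tau_i|^p=o(\norm{\tilde u}^p).
\end{equation}
Also $|\tilde u|_p=O(b)$. So \eqref{lower} and \eqref{units} give
\[
\norm{\tilde u}=O(b),\qquad \sum\D_i=O(b^p),\qquad E_a(u)=kc^*+O(b^p).
\]
By (R3) and $p^*>\max\set{2,p}$, there are multiples $c_iU_{\mu_i',x_i}$ of bubbles with
\[
\sum_i\int_{Q_i}|u^+-c_iU_{\mu_i',x_i}|^{p^*}=o(1).
\]
They are $C\rho$-close to the $U_i$, so their masses outside the cubes $Q_i$ also sum to $o(1)$. The three components of $F_i(u)=0$ now give $\sum|c_i-1|^{p^*}=o(1)$, $x_i=y_i+o(\ell)$, and $\mu_i'/\mu_i\to1$. Outside the cubes $u=\tilde u$. This proves (i).

\emph{Step 4: proof of (ii) and (iii).} Pass to a subsequence along which $\tilde u/b\rightharpoonup w$ in $W$ and $p(E_a(u)-kc^*)/b^p\to\Sigma\le-p\sigma$. Since $|\sum v_i|_p=O(b)$ and $\omega\to0$, we have $u/b\to w$ in $L^1$. Also $|w^+|_p\le L$. By \eqref{units} and \eqref{step}, the last sum in \eqref{lower}, divided by $b^p$, tends to
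\[
\int_{\Omega_1}\big((c_2w^--C_2w^+)\Gamma(w^-)-C_2\Gamma(w^-)^{p/\alpha}\big).
\]
Take $\Lambda=2^{p+1}\lambda'/c_2$. Since $(p-1)(p/\alpha-1)<1$, we can fix $w_0$ so large that
\[
c_2s\Gamma(s)-C_2\Gamma(s)^{p/\alpha}\ge2^p\lambda'((s-w_0)^+)^p-C\Gamma_0\qquad(s\ge0).
\]
On $\set{w>0}$ we have $\Gamma(w^-)=\Gamma_0$. So, once $L$ is given, we can take $\Gamma_0$ so small that
\[
\Sigma\ge\delta_0q_{\lambda'}(w)+2^p\lambda'\int_{\Omega_1}((w^--w_0)^+)^p-\sigma.
\]
Hence $q_{\lambda'}(w)<0$. As $\Pi u/b\to\Pi w\in\C$, this proves (ii).

By \eqref{collar}, the same inequality gives
\[
\delta_0q_{\lambda'}(w^+)\le\Sigma+C_3,\qquad C_3=2^p\lambda'w_0^p|\Omega|+\sigma.
\]
Put $\eta=2C_3$. If $E_a(u)\le kc^*-\eta b^p/2$, then $q_{\lambda'}(w^+)<0$. If $|u^+|_p=Lb$, then \eqref{Lp} gives $|w^+|_p\ge L-C(M)$, with $C(M)$ independent of $L$ and $\Gamma_0$. So $q_{\lambda''}(w^+)<0$ when $L$ is large. In both cases
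\[
q_{\lambda''}(w^+-tw^-)=(1-t^p)q_{\lambda''}(w^+)+t^pq_{\lambda''}(w)<0\qquad(0\le t\le1).
\]
Since $u^\pm/b\to w^\pm$ in $L^1$, this proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{minimax}}

Let
\[
D=\set{d\ge d_0}\times[\eps_0\eps,\eps/\eps_0]\times[1/2,t_0],\qquad \delta_1=\sigma b^p/k\ge\sigma\eps^p/|\Omega|.
\]
We choose $d_0<d_1$ and $\eps_0$ small, depending on $M$, so that $[\mu_i/3,3\mu_i]\subset[\eps_0\eps,\eps/\eps_0]$ always holds and
\begin{equation}\label{face}
E_a(u\oplus z)<E_a(u)+c^*+\delta_1\qquad(u\in\K,\ z\in\partial D).
\end{equation}
This is possible by Lemma \ref{attach}. On the faces $t=1/2$ and $t=t_0$ the energy increases by less than $c^*$. On the faces $\mu=\eps_0\eps$ and $\mu=\eps/\eps_0$ it increases by at most $c^*+CM^pb^p\mu^\kappa-c\mu^p$. On the face $d(y)=d_0$ we use \eqref{ridge} with $s=CMd_0$.

Let $P_j=D^j/\mathfrak S_j$ be the symmetric product, and let $\partial P_j$ consist of the points with some entry in $\partial D$. This is a polyhedral pair. The points with a repeated entry have codimension $N+2\ge2$, so there is a fundamental class $[P_j]\in H_{j(N+2)}(P_j,\partial P_j)$.

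Suppose that none of the intervals \eqref{window} with $0\le j\le k$ contains a Palais-Smale level. Compose the usual deformation with the retraction onto $\K$. This gives continuous maps $\Xi_j:[0,1]\times\K\to\K$ with $\Xi_j(0,u)=u$ and $E_a(\Xi_j(s,u))\le E_a(u)$, such that $\Xi_j(1,\cdot)$ maps $\set{E_a\le jc^*-\sigma b^p}$ into $\set{E_a\le jc^*-\eta b^p}$.

\emph{Step 1: lowering the energy one bubble at a time.} We construct continuous maps $\gamma_j:A\times P_j\times[0,1]\to\K$, $0\le j\le k$, such that
\begin{enumerate}
\item[(a)] $\gamma_j(v,[z_1,\dots,z_j],0)=s_0bv\oplus z_1\oplus\dots\oplus z_j$;
\item[(b)] $\gamma_j(v,[z',z_j],s)=\gamma_{j-1}(v,z',s)\oplus z_j$ if $z_j\in\partial D$;
\item[(c)] $E_a\circ\gamma_j\le j(c^*+\delta_1)-2\sigma b^p$ everywhere, and $E_a\circ\gamma_j\le j(c^*+\delta_1)-\eta b^p$ at $s=1$.
\end{enumerate}
Put $\gamma_0(v,s)=\Xi_0(s,s_0bv)$. Given $\gamma_{j-1}$, rules (a) and (b) define a continuous map on
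\[
B=A\times\big((P_j\times\set0)\cup(\partial P_j\times[0,1])\big).
\]
It is well defined because attachments commute. By \eqref{start} and \eqref{face} it satisfies (c), with strict inequality at $s=1$. Extend it to a map $\tilde\gamma$ by composing with a retraction of $A\times P_j\times[0,1]$ onto $B$. The closed set
\[
\set{s=1,\ E_a\circ\tilde\gamma\ge j(c^*+\delta_1)-\eta b^p}
\]
is disjoint from $B$. Take a continuous function $\chi$ with values in $[0,1]$ that equals $1$ on this set and $0$ on $B$. Since $j\delta_1\le\sigma b^p$, the map $\gamma_j=\Xi_j(\chi,\tilde\gamma)$ has all three properties.

Write $\gamma^s=\gamma_k(\cdot,\cdot,s)$. By (c) these maps take values in $X$, and $E_a\circ\gamma^1\le kc^*-\eta b^p/2$.

\emph{Step 2: $\gamma^s(A\times\partial P_k)$ misses $Z$.} Suppose that $u=u'\oplus z\in Z$, with $E_a(u')\le(k-1)c^*$ and $z=(y,\mu,t)\in\partial D$. Lemmas \ref{attach} and \ref{dual}(i) give $t=1+o(1)$. We have $u^+\ge t\psi_z$, and the support of $\psi_z$ has radius $R=o(\ell)$. So Lemma \ref{dual}(i) gives $|(U_{\mu,y}-U_{\mu_i',x_i})^+|_{p^*}=o(1)$ for some $i$. The two bubbles have the same norm, so $y\in Q_i$ and $\mu/\mu_i\to1$. Thus $z\notin\partial D$, a contradiction.

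\emph{Step 3: a cohomology class.} Let
\[
O=\set{u\in X:\Theta(u)<\rho,\ |u^+|_p<Lb,\ \Pi u\in\C},\qquad Y=Z\setminus\mathcal P.
\]
Then $O$ is open in $X$ and $Y$ is closed. By Lemma \ref{dual}, $Y\subset O$. Let $\iota$ be the generator of $H^{k(N+2)}(\R^{k(N+2)},\R^{k(N+2)}\setminus\set0)$, so that $F^*\iota\in H^*(O,O\setminus Z)$. By \eqref{null}, $\Pi^*\theta$ lifts to a class in $H^l(O,O\cap\mathcal P)$. The cup product of these two classes is a class
\[
\mathfrak c\in H^*(O,O\setminus Y)\cong H^*(X,X\setminus Y).
\]
By Step 2, the number $\langle(\gamma^s)^*\mathfrak c,\xi\times[P_k]\rangle$ is defined and independent of $s$. It is $0$ at $s=1$, because the image of $\gamma^1$ misses $Y$ by Lemma \ref{dual}(iii).

\emph{Step 4: the number is $1$ at $s=0$.} On the image of $\gamma^0$ we have $u^-\le b$, so every $\mu_i$ equals $\mu_*=\Gamma_0^{1/\alpha}\eps$. Suppose $\gamma^0(v,z)\in Z$. By Lemma \ref{dual}(i), each ball $B_{\ell/4}(y_i)$ meets the support of an attached bubble. There are $k$ bubbles, so there is exactly one in each cube. If $(y,\mu,t)$ are the parameters of the bubble in $Q_i$, then
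\begin{equation}\label{Fi}
F_i=\Big((t^{p^*}-1)m_0+O(\eps^p),\ t^{p^*}m_0(y-y_i)+o(\ell),\ \int((tU_{\mu,0}-T_i)^+)^{p^*}-m_1+o(1)\Big).
\end{equation}
So $z$ lies in the interior of $\mathcal B=\prod_iD_i\subset P_k$, where
\[
D_i=\set{|y-y_i|\le\ell/20,\ \mu_*/2\le\mu\le2\mu_*,\ |t-1|\le\eps^{p/2}}.
\]
Formula \eqref{Fi} holds on all of $A\times\mathcal B$. It shows that on $A\times\partial\mathcal B$ the map $F\circ\gamma^0$ is linearly homotopic, without zeros, to $(t-1,\,y-y_i,\,\mu_*-\mu)_i$. This map has degree one modulo $2$.

On $A\times\mathcal B$ we also have $\Theta\circ\gamma^0=o(1)$, because $k\eps^{pp^*/2}\to0$ and $|\psi_z-U_{\mu,y}|_{p^*}=O(\eps)$. Furthermore $|(\gamma^0)^+|_p\le Cb<Lb$, and $\gamma^0/b-s_0v\to0$ in $L^1$ because $R/\ell\to0$. Hence $\gamma^0(A\times\mathcal B)\subset O$, and $\Pi\circ\gamma^0$ is homotopic in $\C$ to the projection onto $A$. By excision the number equals $\langle\theta,\xi\rangle=1$. This contradicts Step 3 and proves Theorem \ref{minimax}. \qed

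\section{Compactness and energy estimates}\label{S3}

\begin{lemma}\label{PS}
If $E_a$ has a Palais-Smale sequence at the level $c$, then it has a critical point $u\in\K$ with $E_a(u)=c-jc^*$ for some integer $j\ge0$. Every critical point of $E_a$ lies in $\K$.
\end{lemma}

\begin{proof}
Let $(u_n)$ be the sequence. Since $g_a$ is bounded, testing with $u_n^-$ shows that $(u_n^-)$ is bounded. The usual estimate of $E_a(u_n)-\frac1pE_a'(u_n)u_n$ then bounds $(u_n)$. Test with $(u_n+2a\varphi_1)^-$ and use the monotonicity of $-\Delta_p$ together with $-\Delta_p\varphi_1\ge0$. This gives $(u_n+2a\varphi_1)^-\to0$ in $W$, which also proves the last assertion.

As in \cite{MW}, a subsequence converges weakly to a critical point $u$, and the gradients converge almost everywhere. We have $|(u_n-u)^-|_{p^*}\to0$ by dominated convergence. By the Br\'ezis-Lieb splitting in \cite{MW}, $u_n-u$ is a sequence as in (R5) at the level $c-E_a(u)$.
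\end{proof}

For the rest of this section $u$ is a critical point of $E_a$, and constants do not depend on $u$ or $a\le1$. We have $u\in C^1(\overline\Omega)$ by \cite{GV,Lie}. Where $u>0$ it solves the equation in \eqref{P}. Where $u\le0$ we have $u\ge-Cad$ and $|\Delta_pu|\le C(ad)^{p-1}$.

Fix $x\in\Omega$. For a suitable $C_0$, the function $\bar u=u+C_0ad(x)$ satisfies $\bar u\ge ad(x)$ and $-\Delta_p\bar u\ge-C\bar u^{p-1}$ in $B_{d(x)}(x)$. The weak Harnack inequality \cite{Tr} gives
\begin{equation}\label{WH}
\inf_{B'}\bar u\le C\inf_{B''}\bar u\qquad\text{for balls }B'\subset B''\subset B_{3d(x)/4}(x),
\end{equation}
where $C$ depends on the ratio of the radii. Put
\[
m(x)=ad(x)+\inf_{B_{d(x)/2}(x)}u^+.
\]
By \eqref{WH}, the values of $m$ on $B_{d(x)/2}(x)$ are comparable. The weak Harnack and Caccioppoli inequalities for supersolutions \cite{MZ} give, with $B=B_{d(x)/8}(x)$, $d=d(x)$ and $m=m(x)$,
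\begin{equation}\label{flux}
\int_B(u^+)^{p^*-1}\le Cd^{N-p}m^{p-1},\qquad \int_{B\cap\{u\le Tm\}}|\nabla u|^p\le C_Td^{N-p}m^p.
\end{equation}
The first inequality implies $m\le Cd^{-\alpha}$.

\subsection{Peaks}

For $y$ with $u(y)>0$, define $\mu=\mu(y)$ by $U_{\mu,y}(y)=u(y)$. We call $y$ a \emph{peak} if $\nabla u(y)=0$ and
\[
\tfrac12U_{\mu,y}\le u\le2U_{\mu,y}
\]
on $B_\mu(y)\subset\Omega$. Let $r=r(y)\in[\mu,d(y)]$ be the radius of the largest ball about $y$ on which these inequalities hold. Let $\tau=\tau(y)$ be the value of $U_{\mu,y}$ on $\partial B_r(y)$, and put $\delta=\delta(y)=\tau\mu^\alpha$. Then $\delta$ is comparable to $(\mu/r)^\nu$ and to $r^{N-p}\tau^p$.

In the next three lemmas we consider sequences of critical points and omit the index.

\begin{lemma}\label{blow}
If $\varrho\le d(x)$ and $u(x)\varrho^\alpha\to\infty$, then there are peaks $y$ with $|y-x|=o(\varrho)$ and $\mu(y)=o(\varrho)$. Consequently $u(x)\le C\dist(x,\set{\text{peaks}}\cup\partial\Omega)^{-\alpha}$ in $\Omega$.
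\end{lemma}

\begin{proof}
Choose $K\to\infty$ with $Ku(x)^{-1/\alpha}=o(\varrho)$. The doubling lemma \cite{PQS} gives a point $x'$ with $|x'-x|=o(\varrho)$, $u(x')\ge u(x)$, and $u\le2^\alpha u(x')$ on the ball of radius $Ku(x')^{-1/\alpha}$ about $x'$. After rescaling, $u$ converges in $C^1_{\rm loc}$ to a nontrivial nonnegative entire solution. It is a bubble by the strong maximum principle and (R1). A local maximum of $u$ near the center of this bubble is a peak.
\end{proof}

\begin{lemma}\label{one}
Let $y$ be peaks with $r/\mu\to\infty$. Then $\mu^p\le C\delta$, $r\to0$, and
\begin{equation}\label{oneE}
\frac1N\int_{B_{r/80}(y)}u^{p^*}=c^*-\beta_0\mu^p+o(\delta),\qquad \beta_0=\frac{\lambda\kappa}{p(N-p)}\int_{\R^N}U^p.
\end{equation}
Along a subsequence, $\tau^{-1}u(y+r\,\cdot)$ converges in $C^1_{\rm loc}(B_1\setminus\set0)$ to a $p$-harmonic function $V$. The mean of $V-|x|^{-\nu}$ over $\partial B_\rho$ is at most $o(1)$ along some sequence $\rho\to0$.
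\end{lemma}

\begin{proof}
\emph{Step 1: the inner and outer limits.} By (R1), $\mu^\alpha u(y+\mu\,\cdot)\to U$ in $C^1_{\rm loc}$. Interior estimates give $|\nabla u|\le CU_{\mu,y}/(\mu+|x-y|)$ on $B_{3r/4}(y)$. On a ball $B$ of radius $s$ in which $u>0$, the Pohozaev identity \cite{DMS} reads
\begin{equation}\label{poh}
\lambda\int_Bu^p=\int_{\partial B}\Big(s|\nabla u|^{p-2}u_n^2-\frac sp|\nabla u|^p+\alpha u|\nabla u|^{p-2}u_n+s\Big(\frac\lambda pu^p+\frac{u^{p^*}}{p^*}\Big)\Big),
\end{equation}
where $u_n$ is the outer normal derivative. With $B=B_{r/2}(y)$ this gives $\mu^p\le C\delta$. Hence $r^\nu\le C\mu^{\nu-p}\to0$.

It follows that the limit $V$ exists along a subsequence, is $p$-harmonic, and lies between $\frac12|x|^{-\nu}$ and $2|x|^{-\nu}$. By dominated convergence,
\begin{equation}\label{sameflux}
\int_{B_r(y)}\big(|u^{p^*-1}-U_{\mu,y}^{p^*-1}|+\lambda u^{p-1}\big)=o(\mu^\alpha).
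\end{equation}
So $V$ has the same flux through spheres as $|x|^{-\nu}$. By (R4), $V-|x|^{-\nu}$ is bounded near $0$. On small dyadic annuli this difference solves, after scaling, a uniformly elliptic linear equation with uniformly H\"older coefficients. Its gradient is therefore $O(1/|x|)$.

Among the bubbles near $U_{\mu,y}$, let $U^*=U_{\mu',y'}$ minimize $\int_{B_\mu(y)}(u-U^*)^2$. Then $\mu'/\mu\to1$ and $|y'-y|=o(\mu)$. Put $\zeta=u-U^*$, $s=\rho r$ and $B=B_s(y')$. Here $\rho\to0$ so slowly that
\begin{equation}\label{bd}
\zeta=\tau\big(V-|x|^{-\nu}+o(1)\big),\qquad |\zeta|+s|\nabla\zeta|\le C\tau\qquad\text{on }\partial B,
\end{equation}
where $V-|x|^{-\nu}$ is evaluated at the corresponding point of $\partial B_\rho$.

Let $\Phi$ and $\Phi'$ be the fluxes $-\int_{\partial B}|\nabla v|^{p-2}v_n$ of $v=U^*$ and $v=u$. Let $U_s$ be the value of $U^*$ on $\partial B$, and let $\bar\zeta$ be the mean of $\zeta$ there. By \eqref{sameflux} we may also assume that $\rho\to0$ so slowly that
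\begin{equation}\label{slow}
U_s(\Phi'-\Phi)=o(\delta),\qquad \int_{\R^N\setminus B}(U^*)^{p^*}=o(\delta),\qquad s^N(U_s^p+U_s^{p^*})=o(\delta).
\end{equation}
By \eqref{bd}, the boundary integrals below that are quadratic in $\zeta$ are $O(\rho^\nu\delta)=o(\delta)$.

\emph{Step 2: the quadratic terms.} Put $\varpi=(|\nabla u|+|\nabla U^*|)^{p-2}$. We claim that
\begin{equation}\label{quad}
\int_B\varpi|\nabla\zeta|^2+\int_B(U^*)^{p^*-2}\zeta^2=o(\delta).
\end{equation}
Rescale so that $U^*=U$ and $B=B_{\mathsf s}(0)$, where $\mathsf s=s/\mu'\to\infty$. Let $\mathsf t^2=\int_BU^{p^*-2}\zeta^2$. Test the difference of the two equations with $\zeta$. Since $\int_BU^{p-1}|\zeta|\to0$ and $\mu^p\le C\delta$, we get
\[
\int_B\varpi|\nabla\zeta|^2\le C\mathsf t^2+o(\delta).
\]
So it is enough to exclude $\mathsf t^2\ge c\delta$ along a subsequence. Suppose this holds.

We have $\varpi\ge c|x|$ for $|x|\le1$, and $\varpi\ge c|x|^{\nu+2-N}$ for $1\le|x|\le\mathsf s$. By H\"older's inequality, $\zeta/\mathsf t$ is bounded in $W^{1,q}_{\rm loc}$ for all $q<2N/(N+1)$. Hence it is precompact in $L^2_{\rm loc}$. By Hardy's inequality and \eqref{bd},
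\[
\int_{1<|x|<\mathsf s}|x|^{\nu-N}\zeta^2\le C\int_B\varpi|\nabla\zeta|^2+C\mathsf s^\nu\delta^2\le C\mathsf t^2.
\]
Also $U^{p^*-2}\le C|x|^{\nu-N-p/(p-1)}$ for $|x|\ge1$. So a subsequence of $\zeta/\mathsf t$ has a limit $\zeta_\infty$ with
\[
\int U^{p^*-2}\zeta_\infty^2=1,\qquad \int|\nabla U|^{p-2}|\nabla\zeta_\infty|^2+\int_{|x|>1}|x|^{\nu-N}\zeta_\infty^2<\infty.
\]
Any function with these two integrals finite is a limit, in the norm of (R2), of $C^1_c$ functions that are constant near $0$. To see this, cut it off at infinity, and near $0$ replace it by its mean over a small annulus. We can pass to the limit in the equation against such test functions, because $\nabla U\ne0$ away from $0$ and $\mu^p/\mathsf t\to0$. So $\zeta_\infty$ belongs to the kernel described in (R2). By the choice of $U^*$, it is orthogonal to that kernel in $L^2(B_1)$. Thus $\zeta_\infty=0$, a contradiction. This proves \eqref{quad}.

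\emph{Step 3: the linear terms.} Subtract from \eqref{poh} the same identity for $U^*$, in which $\lambda=0$, and expand on $\partial B$. The terms linear in $\nabla\zeta$ equal $O(U_s)(\Phi'-\Phi)+o(\delta)$. So \eqref{slow} gives
\begin{equation}\label{mass}
\lambda\int_Bu^p=-\alpha\Phi\bar\zeta+o(\delta).
\end{equation}
In particular $\bar\zeta\le o(\tau)$. By \eqref{bd}, this is the last assertion of the lemma.

Let $\Psi(v)=\int_B(\frac1p|\nabla v|^p-\frac1{p^*}v^{p^*})$. By Taylor's formula and \eqref{quad},
\[
\Psi(u)-\Psi(U^*)=-\Phi\bar\zeta+o(\delta).
\]
On the other hand, testing each equation with its own solution gives
\[
\Psi(u)-\Psi(U^*)=\frac1N\int_B\big(u^{p^*}-(U^*)^{p^*}\big)+\frac\lambda p\int_Bu^p-\frac1p\Phi\bar\zeta+o(\delta).
\]
Eliminating $\Phi\bar\zeta$ by \eqref{mass}, we obtain
\[
\frac1N\int_B\big(u^{p^*}-(U^*)^{p^*}\big)=-\frac\lambda p\Big(1-\frac{p-1}\alpha\Big)\int_Bu^p+o(\delta).
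\]
Here $1-(p-1)/\alpha=\kappa/(N-p)$ and $\int_Bu^p=\mu^p(\int U^p+o(1))$. With \eqref{slow} this proves \eqref{oneE} along the subsequence, and hence along the whole sequence.
\end{proof}

\begin{lemma}\label{neck}
There is $K>1$ such that, for every peak $y$, the ball $B_{Kr(y)}(y)$ is not contained in $\set{u>0}$.
\end{lemma}

\begin{proof}
Otherwise there are peaks $y$ with $u>0$ on $B_{3Kr}(y)$ and $K\to\infty$. If a peak $y'\in B_{Kr(y)}(y)$ has $r(y')<r(y)/2$, replace $y$ by $y'$. This process stops because $u$ is bounded. So we may assume that $u>0$ on $B_{Kr}(y)$, and that $r(y')\ge r/2$ for all peaks $y'$ in this ball. Note that $r\to0$. Since $u$ is $p$-superharmonic in this ball, the weak Harnack inequality gives
\begin{equation}\label{below}
u\ge c(T)\,\tau\quad\text{on }B_{Tr}(y)\text{ for each fixed }T.
\end{equation}

Suppose first that $r/\mu$ is bounded, so that $\tau$ is comparable to $r^{-\alpha}$. If $r^\alpha u$ were unbounded on some $B_{Tr}(y)$, Lemma \ref{blow} would give peaks $y'$ with $|y'-y|=O(r)$ and $\mu(y')=o(r)$. Then $u=o(r^{-\alpha})$ on $\partial B_{r/2}(y')$, contrary to \eqref{below}. So a subsequence of $\mu^\alpha u(y+\mu\,\cdot)$ converges in $C^1_{\rm loc}$ to a positive entire solution. This solution is $U$, by (R1). This contradicts the maximality of $r$.

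Suppose now that $r/\mu\to\infty$, and let $V$ be as in Lemma \ref{one}. Compare $u$ with multiples of $|x-y|^{-\nu}-(Kr)^{-\nu}$ on $B_{Kr}(y)\setminus B_{T\mu}(y)$, and let $T\to\infty$. This gives $V\ge|x|^{-\nu}$. If the inequality were strict on $\partial B_{1/2}$, comparison with $(1-\epsilon)|x|^{-\nu}+c$ would give $V-|x|^{-\nu}\ge c>0$ in $B_{1/2}\setminus\set0$. This contradicts Lemma \ref{one}. So $V$ touches $|x|^{-\nu}$. The gradient of $|x|^{-\nu}$ does not vanish, so the strong comparison principle gives $V=|x|^{-\nu}$ in $B_1\setminus\set0$.

Next, $r^\alpha u$ is bounded on some annulus $\set{|\,|x-y|/r-1|\le c}$. If not, Lemma \ref{blow} gives peaks $y'$ with $(y'-y)/r\to x'\in\partial B_1$ and $\mu(y')=o(r)$. Since $r(y')\ge r/2$, \eqref{below} then yields $V\ge c|x-x'|^{-\nu}$ in $B_1\cap B_{1/2}(x')$, which is false. By the Harnack inequality, the convergence to $V$ is therefore uniform up to $\partial B_1$. So $u/U_{\mu,y}\to1$ on $\partial B_r(y)$, which again contradicts the maximality of $r$.
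\end{proof}

Lemma \ref{neck} and \eqref{WH} show that every peak satisfies
\begin{equation}\label{tau}
\tau(y)\le Cm(y),\qquad\text{and}\qquad \tau(y)\le Ca\ \text{ unless }\ d(y)\le2Kr(y).
\end{equation}

\subsection{Proof of Theorem \ref{expansion}}

By Vitali's lemma there are peaks $y_1,\dots,y_n$ such that the balls $B_{r_i/40}(y_i)$ are disjoint, and the ball $B_{r(y)/40}(y)$ about any peak lies in some $B_{r_i/8}(y_i)$. Write $\mu_i,\tau_i,\delta_i$ for their parameters, and put
\[
\mathcal R=\Omega\setminus\bigcup_iB_{r_i/80}(y_i),\qquad \mathcal I=\int_\Omega(m/d)^p.
\]
The integral $\mathcal I$ is finite because $u\in C^1(\overline\Omega)$, and $\mathcal I\ge|\Omega|a^p$.

\emph{Step 1: $|u|\le Cm$ on $\mathcal R$.} Let $x\in\mathcal R$ and $\varrho=\dist(x,\set{\text{peaks}}\cup\partial\Omega)$. By Lemma \ref{blow} and the Harnack inequality, $\bar u(x)\le C\inf_{B_{\varrho/2}(x)}\bar u$. If $\varrho\ge d(x)/200$, the claim follows from \eqref{WH}.

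Otherwise let $y$ be a nearest peak. If $\varrho<r(y)/40$, then $r_i/80\le|x-y_i|\le r_i/8$ for some $i$. So $u(x)\le C\tau_i\le Cm(x)$ by \eqref{tau}. If $\varrho\ge r(y)/40$, then $B_{50\varrho}(x)$ contains a point where $u\le2\tau(y)$. The claim then follows from \eqref{WH} and \eqref{tau}.

By \eqref{flux}, $m\le Cd^{-\alpha}$ and a Whitney covering, we conclude that
\begin{equation}\label{rest}
\int_{\mathcal R}\big(|\nabla u|^p+|u|^p+|u|^{p^*}\big)\le C\mathcal I,\qquad
\sum_i\delta_i\le C\int_\Omega m\,(u^+)^{p^*-1}\le C\mathcal I.
\end{equation}

\emph{Step 2: $\mathcal I\le Ca^p$.} Take a smooth vector field that equals the outer normal on $\partial\Omega$. Modify it inside each $B_{r_i/40}(y_i)$ so that it is constant on $B_{r_i/80}(y_i)$, keeping a uniform Lipschitz bound. In the Pohozaev identity \cite{DMS} for this field, the balls $B_{r_i/80}(y_i)$ contribute nothing. Since $|\nabla_xG_a|\le Ca^p$, \eqref{rest} gives
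\begin{equation}\label{bflux}
\int_{\partial\Omega}|\nabla u|^p\le C\mathcal I.
\end{equation}

Let $x$ be close to $\partial\Omega$, with nearest boundary point $x'$. We claim that
\begin{equation}\label{hopf}
m(x)\le Cd(x)\big(a+|\nabla u(x')|\big).
\end{equation}
We may assume that $m_*=\inf_{B_{d(x)/2}(x)}u$ exceeds a large multiple of $ad(x)$. Let $H$ be a radial Hopf barrier on $\set{1/2\le|z|\le1}$, with boundary values $1$ and $0$, nonvanishing gradient, and $\Delta_pH>0$. Put
\[
\underline u(z)=m_*H\big((z-x)/d(x)\big)-Cad(z).
\]
For a suitable $C$ we have $\underline u\le u$ on the boundary of the annulus $B_{d(x)}(x)\setminus B_{d(x)/2}(x)$. Inside the annulus, $\Delta_p\underline u\ge cm_*^{p-1}d(x)^{-p}\ge\Delta_pu$. So $\underline u\le u$ there. Both functions vanish at $x'$, and \eqref{hopf} follows.

By \eqref{bflux} and \eqref{hopf},
\begin{equation}\label{thin}
\int_{\{d<t\}}(m/d)^p\le Ct\,\mathcal I\qquad\text{for small }t.
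\end{equation}
Now fix a domain $\Omega'\Subset\Omega$ whose first eigenvalue is less than $\lambda$. By Picone's inequality, $u$ is not positive throughout $\overline{\Omega'}$. So $m\le Ca$ at some point of $\overline{\Omega'}$. By a Harnack chain, $m\le C(t)a$ on $\set{d\ge t}$. Taking $t$ small in \eqref{thin} gives $\mathcal I\le Ca^p$.

\emph{Step 3: conclusion.} Step 2 gives $md^\alpha\le Ca$ everywhere, and so $\int_\Omega m^{p^*}\le Ca^{p^*}$. By \eqref{tau} it also gives $\tau_ir_i^\alpha\le Ca$. Hence $r_i/\mu_i\to\infty$ uniformly as $a\to0$, and Lemma \ref{one} applies uniformly to all the $y_i$. Sum \eqref{oneE} over $i$, and use Step 1 and $\sum\delta_i\le Ca^p$. This proves \eqref{X1}.

The bounds \eqref{X2} follow from $\mu_i^p\le C\delta_i$, from $u\le2U_{\mu_i,y_i}$ on $B_{r_i}(y_i)$, and from Step 1.

If $\tau_i\le Ca$, then $\mu_i^p\le C\delta_i$ gives $\mu_i^{p-\alpha}\le Ca$. By \eqref{tau} and Lemma \ref{one}, the remaining peaks have $d(y_i)\le2Kr_i\to0$ uniformly. As in \eqref{rest}, the sum of their $\delta_i$ is at most $C\int_{\{d<t\}}(m/d)^p$ for some $t\to0$. This is $o(a^p)$ by \eqref{thin}, which proves \eqref{X3}. \qed

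\section{Proof of the main theorem}\label{S4}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M\ge1$, let $\eps$ be small, and put $b=\eps^{p-\alpha}$ and $a=Mb$. By Theorem \ref{minimax} and Lemma \ref{PS}, $E_a$ has a critical point $u$ with
\begin{equation}\label{level}
\sigma b^p\le jc^*-E_a(u)\le\eta b^p
\end{equation}
for some integer $j\le|\Omega|\eps^{-\kappa}$. Let $n$ and $\mu_i$ be given by Theorem \ref{expansion}, and put $v=u/a$. Computing $E_a(u)-\frac1pE_a'(u)u$ and using \eqref{X1}, we find
\begin{equation}\label{final}
E_a(u)=nc^*-\beta_0\sum_i\mu_i^p-a^p\int_\Omega\mathcal H(x,v^-)+o(a^p),
\end{equation}
where
\[
\mathcal H(x,w)=\lambda\int_0^wt^{p-1}\big(h(t/\varphi_1(x))-h(w/\varphi_1(x))\big)\,dt.
\]
The function $\mathcal H$ is bounded and nonnegative, and it vanishes exactly when $w\le\varphi_1(x)$. By \eqref{X2}, $E_a(u)=nc^*+O(a^p)$. So $n=j$ when $\eps$ is small depending on $M$. Then \eqref{level} and \eqref{final} give
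\begin{equation}\label{gain}
\sum_i\mu_i^p\le Cb^p,\qquad \int_\Omega\mathcal H(x,v^-)\le CM^{-p},
\end{equation}
with $C$ independent of $M$. By H\"older's inequality and \eqref{units},
\[
\sum_i\mu_i^\alpha\le n^{1-\alpha/p}(Cb^p)^{\alpha/p}\le Cb^{p-1}.
\]
So \eqref{X2} gives, for $\eps$ small depending on $M$,
\begin{equation}\label{charge}
a^{1-p}\int_\Omega(u^+)^{p^*-1}\le CM^{1-p}.
\end{equation}

We claim that for some $M$ and all small $\eps$ we have $v^-\le\varphi_1$. If not, take $M\to\infty$ and $\eps\to0$ along which this fails, while $a\to0$ and \eqref{gain} and \eqref{charge} hold. Write $-\Delta_pv=f$. By \eqref{X2} and \eqref{charge}, $v$ is bounded in $L^p$ and $f$ is bounded in $L^1$. So the truncations of $v$ are bounded in $W$, and a subsequence of $v$ converges almost everywhere to some $v_\infty\in L^p$. By \eqref{gain} and Fatou's lemma, $v_\infty^-\le\varphi_1$. With \eqref{charge} this gives
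\[
f\to f_\infty=\lambda|v_\infty|^{p-2}v_\infty\qquad\text{in }L^1.
\]
Let $\bar v\in W$ solve $-\Delta_p\bar v=f_\infty$. Test the difference of the two equations with $v-\bar v$ truncated at $\pm1$. This shows that $v\to\bar v$ in measure. So $v_\infty=\bar v$ solves the eigenvalue equation, and therefore $v_\infty=0$.

Since $0\le v^-\le2$, we get $|v^-|_p\to0$. Also $-\Delta_pv^-\le C(v^-)^{p-1}$ weakly. Moser iteration gives $|v^-|_\infty\to0$, and comparison with the torsion function gives $v^-\le C|v^-|_\infty\varphi_1$. This contradiction proves the claim.

Fix such an $M$. For all small $\eps$, the function $u$ solves \eqref{P} and $E(u)=E_a(u)$. It is nontrivial by \eqref{level}, and it changes sign because $\lambda>\lambda_1$. Moreover $|u|_p+|u^-|_\infty\le Ca\to0$.

Since now $\mathcal H(x,v^-)=0$, \eqref{level} and \eqref{final} give $\sum\mu_i^p\ge cb^p$. By \eqref{X3}, the terms with $\mu_i>C\eps$ contribute only $o(b^p)$ to this sum. Hence
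\[
c\,\eps^{-\kappa}\le n\le|\Omega|\eps^{-\kappa}.
\]
So $n\to\infty$ as $\eps\to0$, and $b^p=\eps^{p-\kappa}$ is comparable to $n^{1-p/\kappa}$. The theorem now follows from \eqref{level}.
\end{proof}

\end{document}
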